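\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Hypothesis}{Hypothesis}[section]
\newtheorem{Example}{Example}[section]
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\ve{\varepsilon}
\def\cD{\mathcal D}
\def\cO{\mathcal O}
\def\cQ{\mathcal Q}
\def\fq{\mathfrak q}
\DeclareMathOperator{\Dom}{Dom}

\title{The minimal null control time for singular parabolic equations with interior degeneracy and measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize null controllability for $u_t-(au_x)_x-Vu$ on an interval, when $1/a$ and $V$ are only locally integrable away from one interior point. Every self-adjoint realization which is bounded from below is allowed, and the control acts on a measurable set. For controls supported away from the singular point we give an exact formula for the minimal control time. This time can be any element of $[0,+\infty]$, even if $V=0$ and $a$ is of class $C^1$.
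\end{abstract}

\noindent 2020 AMS Subject Classification: 93B05, 93B07, 35K65, 35K67, 34B24

\section{Introduction}

Null controllability of a degenerate or singular heat equation is usually proved by comparing its coefficients with powers of the distance from the singular point, and then applying a Carleman estimate. This gives sufficient conditions; see \cite{cmv,va} for degeneracy at the boundary. Our aim is to find conditions which are also necessary.

We consider the problem
\begin{equation}\label{linear}
\begin{cases}
u_t-(a(x)u_x)_x-V(x)u=h\chi_{\cO}, & (t,x)\in Q_T:=(0,T)\times(0,1),\\
u(t,0)=u(t,1)=0, & t\in(0,T),\\
u(0,x)=u_0(x), & x\in(0,1),
\end{cases}
\end{equation}
where $\cO\subset Q_T$ is measurable, and $a$ and $V$ may behave badly at a point $x_0\in(0,1)$. It is \emph{null controllable} if for every $u_0\in L^2(0,1)$ some $h\in L^2(Q_T)$ gives $u(T)=0$.

Fragnelli and Mugnai \cite{fm} studied the case $V=\lambda/b$, $\cO=(0,T)\times\omega$, with $\omega$ an interval. They assume that $a,b$ lie in $W^{1,1}$ or $W^{1,\infty}$, that
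\begin{equation}\label{FM}
(x-x_0)a'\le K_1a,\qquad (x-x_0)b'\le K_2b,\qquad K_1+K_2\le2,
\end{equation}
and that $\lambda$ is strictly below a Hardy constant. They exclude $K_1=K_2=1$ and impose some further structural conditions. From a Carleman estimate they derive observability and null controllability \cite[Proposition 4.1 and Theorem 4.1]{fm}. These are the statements we improve. One of their hypotheses was later corrected in \cite{fm3}, and strong degeneracy combined with strong singularity was treated by cut-off functions in \cite{fm2}.

Other methods have reached rougher coefficients. The case $a,1/a\in L^\infty$ is due to Alessandrini and Escauriaza \cite{ae}, and to Apraiz and Escauriaza \cite{ape} for measurable control sets. Martin, Rosier and Rouchon \cite{mrr} allow $1/a\in L^1$ and integrable potentials bounded from above. For strong degeneracy at $x=0$, Benoit, Loyer and Rosier \cite{blr} obtain boundary null controllability when $x/a\in L^q$ for some $q>1$. At an interior point, Cannarsa, Ferretti and Martinez \cite{cfm} showed that for $a=|x-x_0|^K$ a control on one side suffices if $K<1$ and does not if $K\in[1,2)$. Lissy and Lourme \cite{ll} control across an inverse square potential, from measurable sets, for one particular transmission condition.

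Here we only assume that $1/a$ and $V$ are locally integrable away from $x_0$ and that the operator is bounded from below. To the two sides of $x_0$ we attach explicit numbers $T_-,T_+\in[0,+\infty]$. Let $\cO=(0,T)\times\omega$, where $\omega$ has positive measure and $x_0\notin\overline\omega$. If the equation decouples at $x_0$, let $\omega$ have positive measure on both sides, as it must. We prove that
\begin{center}
\emph{\eqref{linear} is null controllable if $T>\max\{T_-,T_+\}$, and is not if $T<\max\{T_-,T_+\}$.}
\end{center}
Theorem \ref{main} also covers measurable subsets of $Q_T$, and shows that a control acting in a neighborhood of $x_0$ always succeeds.

For example, let $V=0$. Then null controllability from such an $\omega$ holds in every time if and only if
\begin{equation}\label{intro}
\int_0^1\frac{|x-x_0|}{a}\,dx<\infty\quad\text{and}\quad
\lim_{\rho\to0}\ \rho\log\frac1\rho\int_{\{|x-x_0|>\rho\}}\frac{dx}{a}=0 .
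\end{equation}
It holds in some time if and only if the first integral is finite and the second expression is bounded. In particular the condition of \cite{blr} is not necessary, and it is not sufficient when $q=1$. Moreover, any positive minimal time occurs for some $a\in C^1$ satisfying the first inequality in \eqref{FM} near $x_0$, with $K_1$ as close to $2$ as we wish. Positive minimal times are known for pointwise controls \cite{do} and for systems \cite{abgt}. Here the equation is scalar, one-dimensional and controlled from an open set.

The positive part follows the moment method \cite{fr}, with the device of \cite{la} for distributed controls. Measurable sets of times are handled by an inequality of Borwein and Erd\'elyi \cite{be}, used in control theory in \cite{mrt}. We also use the description of a string by its characteristic determinant \cite{kk} and the regularization of \cite{nz}. The new point is Theorem \ref{spectral}, which bounds from below the \emph{product} of the observed size of an eigenfunction and the separation of its eigenvalue from the others. No gap condition or eigenvalue asymptotics is needed. For the negative part we show that controllability forces an intrinsic ultracontractive bound, in the sense of \cite{ds}.

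We do not prove a Carleman estimate for measurable coefficients. In fact, Example \ref{ex} shows that no estimate implying observability in all times can hold in this generality. We also leave open what happens exactly at a positive minimal time.

Section \ref{sec2} sets up the operator and defines $T_\pm$. Section \ref{sec3} contains the spectral estimate. In Section \ref{sec4} we prove the controllability results and compute $T_\pm$ in several cases.

Throughout, $I=(0,1)$, $I_-=(0,x_0)$, $I_+=(x_0,1)$ and $\delta(x)=|x-x_0|$. The letter $C$ denotes positive constants which may change. Functions are real, unless they depend on a complex parameter $z$. We argue on $I_-$; the corresponding facts on $I_+$ follow by reflection.

\section{Well-posedness and critical times}\label{sec2}

Put $\tau u:=-(au')'-Vu$. Let $\cD$ be the space of $u\in L^2(I)$ such that $u$ and $au'$ are locally absolutely continuous on $[0,1]\setminus\{x_0\}$ and $\tau u\in L^2(I)$.

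\begin{Hypothesis}\label{H}
The function $a$ is measurable, $0<a<\infty$ a.e., and $1/a,\,V\in L^1_{\rm loc}([0,1]\setminus\{x_0\})$. The operator $H$ is self-adjoint in $L^2(I)$, bounded from below, and is the restriction of $\tau$ to a subspace of $\{u\in\cD: u(0)=u(1)=0\}$.
\end{Hypothesis}

This hypothesis is in force from now on. The solution of \eqref{linear} is
\[
u(t)=e^{-tH}u_0+\int_0^te^{-(t-s)H}(h\chi_\cO)(s)\,ds .
\]
We use the standard theory of Sturm--Liouville operators with locally integrable coefficients \cite{egnt,ze}, in particular the following facts.
\begin{itemize}
\item[(F1)] Any values of $(u,au')$ at the two ends of a compact interval not containing $x_0$ are attained by some $u$ with $\tau u\in L^2$ on that interval. Every $u\in\cD$ vanishing at $0$, at $1$ and near $x_0$ belongs to $\Dom H$.
\item[(F2)] The Friedrichs extension of the minimal operator on $(x_1,x_2)\subset I_-$ has the Dirichlet condition at each endpoint other than $x_0$, and it inherits any lower bound of $H$. Hence, if $H+\kappa\ge1$, no nontrivial solution of $(\tau+\kappa)u=0$ has two zeros in $I_-$.
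\end{itemize}

Call $\kappa\in\R$ \emph{admissible} if $(\tau+\kappa)p=0$ has a solution which is positive on some interval $[c,x_0)$. By (F2), all large $\kappa$ are admissible. For admissible $\kappa$ there is such a solution with $\int_c^{x_0}dx/(ap^2)=\infty$. It is unique up to a factor and is called \emph{principal}. With this $p$, set
\[
m=p^2,\quad r=\frac1{ap^2},\quad M(x)=\int_x^{x_0}m,\quad S(x)=\int_c^xr,\quad N(x)=\int_x^{x_0}rM .
\]
Then $S(x)\to\infty$ as $x\to x_0$, and $N(c)=\int_c^{x_0}mS$. Moreover
\begin{equation}\label{ground}
(\tau+\kappa)(pw)=-\frac pm\Big(\frac{w'}r\Big)',
\end{equation}
so $pS$ is a second solution. Let $\nu(x)$ be the largest constant such that
\[
\nu(x)\int_x^{x_0}mw^2\le\int_x^{x_0}\frac{(w')^2}{r}
\]
for all locally absolutely continuous $w$ on $[x,x_0)$ with $w(x)=0$.

\begin{Definition}\label{defT}
The \emph{critical time} of $I_-$ is
\[
T_-:=\limsup_{x\to x_0^-}\frac{\log(1/M(x))}{2\nu(x)}\ \text{ if }N(c)<\infty,\qquad T_-:=+\infty\ \text{ otherwise}.
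\]
The number $T_+$ is defined symmetrically.
\end{Definition}

The next lemma is classical in the theory of strings \cite{kk}.

\begin{Lemma}\label{det}
Assume $N(c)<\infty$. For $x\in[c,x_0)$ let $G_x$ be the operator on $L^2(m\,dy)$ with kernel $(S(\min\{y,y'\})-S(x))_+$. Then $G_x$ is nonnegative and of trace class, and its eigenvalues $\gamma_1(x)\ge\gamma_2(x)\ge\dots$ satisfy
\[
\gamma_1(x)=1/\nu(x),\qquad \sum_j\gamma_j(x)=N(x).
\]
The function $\nu$ is continuous, nondecreasing, and tends to $+\infty$ at $x_0$. Finally,
\[
W(x,z):=\prod_j(1-z\gamma_j(x))
\]
satisfies $(\tau+\kappa)(pW)=zpW$ and $|W(x,z)-1|\le e^{|z|N(x)}-1$.
\end{Lemma}

\begin{proof}
Define $A_x:L^2(r\,dy)\to L^2(m\,dy)$ by $A_xg(y)=\int_x^ygr$ for $y>x$, and $A_xg(y)=0$ otherwise. Then $G_x=A_xA_x^*$, and the substitution $g=w'/r$ gives $\|A_x\|^2=1/\nu(x)$. The Hilbert--Schmidt norms satisfy
\[
\|A_x\|_{HS}^2=N(x),\qquad\|A_x-A_{x'}\|_{HS}^2=|N(x)-N(x')|.
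\]
This proves the claims on $G_x$ and $\nu$, monotonicity being clear from the definition. The bound on $W-1$ follows from the product.

Let $y_0=x<y_1<\dots<y_k$. The determinant of the kernel of $G_x$ at $y_1,\dots,y_k$ is $\prod_i(S(y_i)-S(y_{i-1}))$. Fredholm's expansion \cite[Chapter 3]{si} therefore gives
\[
W(x,z)=1+\sum_{k\ge1}(-z)^k\int_{x<y_1<\dots<y_k<x_0}\ \prod_{i=1}^k\big(S(y_i)-S(y_{i-1})\big)m(y_i)\,dy .
\]
Hence $W(x,z)=1-z\int_x^{x_0}(S(y)-S(x))W(y,z)m(y)\,dy$. Differentiating twice we get $-(W'/r)'=zmW$, and \eqref{ground} concludes the proof.
\end{proof}

\begin{Proposition}\label{crit}
\begin{enumerate}
\item[(i)] $T_-$ does not depend on $c$, $p$ or the admissible $\kappa$.
\item[(ii)] If $N(c)<\infty$, then $\ell/2\le T_-\le2\ell$, where
\[
\ell:=\limsup_{x\to x_0^-}M(x)S(x)\log\frac1{M(x)}.
\]
\item[(iii)] If $\int_c^{x_0}mS^{1+\theta}<\infty$ for some $\theta>0$, then $T_-=0$.
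\end{enumerate}
\end{Proposition}

\begin{proof}
(i) The choice of $c$ plays no role. Multiplying $p$ by a constant adds a constant to $\log(1/M)$, which is harmless because $\nu\to\infty$. Suppose that $N(c)<\infty$ for one $\kappa$, and let $\kappa'\in\R$. By Lemma \ref{det}, $pW(\cdot,\kappa-\kappa')$ solves the equation with $\kappa'$, and its ratio with $p$ tends to $1$. So it is principal, and replacing $p$ by it changes $M$, $N$ and $\nu$ by factors tending to $1$.

(ii) Muckenhoupt's theorem \cite{mu} states that $B(x)\le1/\nu(x)\le4B(x)$, where $B(x)=\sup_{y>x}M(y)(S(y)-S(x))$. As $M$ decreases to $0$, this gives $2T_-\le4\ell$.

For the other inequality, note that $M(y)S(y)\le\int_y^{x_0}mS\to0$. Fix $\eta\in(0,1)$. Given $y$ near $x_0$, choose $x$ with $S(x)=\eta S(y)$. Then $x\to x_0$ as $y\to x_0$, and eventually $1/M(x)\ge S(x)>1$. Thus
\[
\frac{\log(1/M(x))}{\nu(x)}\ge(1-\eta)\,M(y)S(y)\Big(\log\frac1{M(y)}+\log\big(\eta M(y)S(y)\big)\Big).
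\]
The contribution of the last logarithm tends to $0$, so $2T_-\ge(1-\eta)\ell$.

(iii) We have $N(c)<\infty$ and $MS^{1+\theta}\le C$. Hence $MS\le CM^{\theta/(1+\theta)}$ and $\ell=0$.
\end{proof}

\begin{Remark}
The condition $N(c)<\infty$ is Feller's condition for an entrance boundary. The quantity $\ell$ is of the type found in \cite{bg} for logarithmic Sobolev inequalities.
\end{Remark}

Subtracting a constant from $V$ affects neither controllability nor $T_\pm$. So, up to the end of Section \ref{pfmain}, \emph{we assume $H\ge1$ and take $\kappa=0$}.

Recall Weyl's alternative. The side $I_-$ is \emph{limit circle} if all solutions of $\tau u=0$ belong to $L^2(I_-)$, and \emph{limit point} otherwise. In the limit circle case $pS\in L^2$, so $T_-=0$ by Proposition \ref{crit}(iii). In that case, following \cite{nz}, put $q=p(1+S)$. Then $\tau q=0$, and $q^2$ and $1/(aq^2)$ are integrable on $(c,x_0)$. The vector $Y_u=(u/q,\ qau'-uaq')$ satisfies
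\begin{equation}\label{LC}
Y_{u,1}'=\frac{Y_{u,2}}{aq^2},\qquad Y_{u,2}'=-q\,\tau u ,
\end{equation}
so $Y_u(x_0^-)$ exists for every $u\in\cD$. The classification of self-adjoint conditions \cite[Chapters 10 and 13]{ze} leaves two possibilities.
\begin{itemize}
\item $H$ \emph{splits}, that is, $H=H_{I_-}\oplus H_{I_+}$. On a limit point side there is no condition at $x_0$. On a limit circle side the condition is $Y_u(x_0^\pm)\in\R\xi_\pm$, for a fixed $\xi_\pm\ne0$. We call $I_-$ and $I_+$ the \emph{components} of $H$, and put $T_{I_\pm}=T_\pm$.
\item Both sides are limit circle, and the condition is $Y_u(x_0^+)=RY_u(x_0^-)$ for a fixed $R\in SL_2(\R)$. The only component is then $I$, and we put $H_I=H$ and $T_I=0$.
\end{itemize}

\begin{Lemma}\label{LP}
Let $I_-$ be limit point. Then one can take $c=0$, and $M(0)<\infty$. Let $L$ be the operator in $L^2(I_-;m\,dx)$ associated with the form $\fq(w)=\int_{I_-}(w')^2/r$ on
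\[
\cQ=\{w\in L^2(m\,dx)\cap AC_{\rm loc}[0,x_0):\ w(0)=0,\ \fq(w)<\infty\}.
\]
Then $H_{I_-}=pLp^{-1}$, the kernel of $L^{-1}$ is $S(\min\{x,y\})$, and $0\le e^{-tL}1\le1$.
\end{Lemma}

\begin{proof}
By (F1) there is $g\in\cD$ vanishing near $x_0$ with $g(0)=1$. Then $p=g-H_{I_-}^{-1}\tau g$ is a solution of $\tau p=0$ in $L^2(I_-)$ with $p(0)=1$. If $p(x_1)=0$, then $0$ is an eigenvalue of the Dirichlet problem on $(x_1,x_0)$, which contradicts (F2). So $p>0$. If $S$ were bounded, $pS$ would be a second solution in $L^2$. Hence $p$ is principal.

The form $\fq$ is densely defined, and it is closed because
\begin{equation}\label{point}
|w(x)|^2\le S(x)\fq(w),\qquad w\in\cQ .
\end{equation}
By \eqref{ground}, $pLp^{-1}$ is a self-adjoint restriction of $\tau$ with the Dirichlet condition at $0$. In the limit point case there is only one such operator. The function $s_x=S(\min\{x,\cdot\})$ belongs to $\cQ$ and $\fq(w,s_x)=w(x)$, which gives the kernel of $L^{-1}$. Finally, truncating $w$ to $[0,1]$ does not increase $\fq$, so the last claim is the Beurling--Deny criterion.
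\end{proof}

\section{Spectral estimates for singular/degenerate problems}\label{sec3}

The following estimate takes the place of the Carleman inequality.

\begin{Theorem}\label{spectral}
Let $J\supset I_-$ be a component with $T_J<\infty$. Then $L^2(J)$ has an orthonormal basis $(e_n)$ of eigenfunctions of $H_J$. The eigenvalues $1\le\mu_1<\mu_2<\dots$ are simple and $\sum1/\mu_n<\infty$. Put
\[
\Pi_n:=\prod_{k\ne n}\frac{|\mu_k-\mu_n|}{\mu_k+\mu_n}.
\]
For every $\ve>0$ and every measurable $\omega\subset I_-$ with $|\omega|>0$ there is $C$ such that
\begin{equation}\label{key}
\Pi_n\,\|e_n\|_{L^1(\omega)}\ge C^{-1}e^{-(T_J+\ve)\mu_n}\qquad\text{for all }n.
\end{equation}
\end{Theorem}

We begin with two lemmas on regular equations.

\begin{Lemma}\label{gron}
Let $\alpha,\beta,\gamma$ be integrable on a compact interval. The transition matrix between any two points for the system $Y_1'=\alpha Y_2$, $Y_2'=-(z\beta+\gamma)Y_1$ is entire in $z$. This matrix and its inverse have norm at most $e^{C(1+\sqrt{|z|})}$.
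\end{Lemma}

\begin{proof}
Analyticity follows from Picard iteration. With $k=\sqrt{1+|z|}$, the vector $Z=(kY_1,Y_2)$ satisfies $|Z'|\le k(|\alpha|+|\beta|+|\gamma|)|Z|$. Apply Gronwall's lemma in both directions.
\end{proof}

\begin{Lemma}\label{prufer}
Let $\omega\subset I_-$ be measurable with $|\omega|>0$. There is $C$ such that, for all large $\mu$, every solution of $\tau u=\mu u$ on $I_-$ satisfies
\[
|u(0)|+|(au')(0)|\le e^{C\sqrt\mu}\,\|u\|_{L^1(\omega)} .
\]
\end{Lemma}

\begin{proof}
Shrinking $\omega$, we may assume that $\omega\subset[0,x_1]$ with $x_1<x_0$, and that $a\le A$ on $\omega$ for some $A\ge1$. Let $u\not\equiv0$ and $\mu\ge1$. Write $\sqrt\mu\,u=\rho\sin\vartheta$ and $au'=\rho\cos\vartheta$ with $\rho>0$. Then
\[
\vartheta'=\frac{\sqrt\mu}a\cos^2\vartheta+\Big(\sqrt\mu+\frac V{\sqrt\mu}\Big)\sin^2\vartheta\ \ge\ \frac{\sqrt\mu}A\chi_\omega-\frac{|V|}{\sqrt\mu},
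\]
and $\int_0^{x_1}|\vartheta'|\le C_0\sqrt\mu$, with $C_0$ independent of $u$ and $\mu$.

For small $\eta>0$ choose a continuous $\pi$-periodic function $F$ with $0\le F\le1$, with $F=1$ where $|\sin|\le\eta$, and with $\int_0^\pi F\le4\eta$. Let $\omega_\eta=\{x\in\omega:|\sin\vartheta(x)|\le\eta\}$. Then
\[
\frac{\sqrt\mu}A|\omega_\eta|-\frac{\|V\|_{L^1(0,x_1)}}{\sqrt\mu}\le\int_0^{x_1}F(\vartheta)\vartheta'\,dx=\int_{\vartheta(0)}^{\vartheta(x_1)}F\le4\eta(C_0\sqrt\mu+1).
\]
So we can fix $\eta$ such that $|\omega_\eta|\le|\omega|/2$ for all large $\mu$. On $\omega\setminus\omega_\eta$ we have $|u|\ge\eta\rho/\sqrt\mu$, and $\rho\ge e^{-C\sqrt\mu}\rho(0)$ by Lemma \ref{gron}. The claim follows.
\end{proof}

Now let $J$ be as in Theorem \ref{spectral}. An eigenfunction $e$ of $H_J$ with $(ae')(0)=0$ would vanish on $I_-$. If $J=I$ it would also vanish on $I_+$, by \eqref{LC} and the transmission condition. Hence $(ae')(0)\ne0$, and eigenvalues are simple.

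By a \emph{characteristic family} we mean nontrivial solutions $\phi(\cdot,z)$ of $\tau\phi=z\phi$ on $J$, for $z\in\mathbb C$, with these properties: they are real for real $z$; they depend continuously on $z$ in $L^2(J)$; they satisfy all the conditions defining $\Dom H_J$ except the one at $x=0$; and $d(z):=\phi(0,z)$ is entire.

\begin{Lemma}\label{green}
For a characteristic family, the zeros of $d$ are simple and are exactly the eigenvalues of $H_J$. If $H_Je=\mu e$ and $\|e\|_{L^2(J)}=1$, then
\begin{equation}\label{norming}
|d'(\mu)|\,|(ae')(0)|=\|\phi(\cdot,\mu)\|_{L^2(J)} .
\end{equation}
\end{Lemma}

\begin{proof}
Every zero of $d$ is clearly an eigenvalue. In Green's formula for $\phi$ and $e$ only the term at $x=0$ survives, so
\[
(z-\mu)\int_J\phi(x,z)e(x)\,dx=-d(z)\,(ae')(0).
\]
Thus $d(\mu)=0$, and $\phi(\cdot,\mu)$ is a nonzero multiple of $e$. Dividing by $z-\mu$ and letting $z\to\mu$ gives \eqref{norming}. In particular $d'(\mu)\neq0$.
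\end{proof}

The critical time enters through the next lemma.

\begin{Lemma}\label{family}
The resolvent of $H_J$ is compact, and $\sum1/\mu_k<\infty$. There is a characteristic family with $d(z)=d(0)\prod_k(1-z/\mu_k)$ and
\begin{equation}\label{lower}
\liminf_{\mu\to+\infty}\frac1\mu\log\|\phi(\cdot,\mu)\|_{L^2(J)}\ge-T_J .
\end{equation}
\end{Lemma}

\begin{proof}
\emph{First case: $I_-$ is limit point.} Then $J=I_-$. We use Lemma \ref{LP}; note that $N(0)<\infty$ because $T_-<\infty$. Since $L^{-1}=G_0$, Lemma \ref{det} shows that $H_J^{-1}$ is of trace class and that $\mu_k=1/\gamma_k(0)$. As $p\in L^2$, it also shows that $\phi=pW$ is a characteristic family with the stated product.

Fix $\eta>0$. For large $\mu$ there is $x_\mu$ with $\nu(x_\mu)=(1+\eta)\mu$, and $x_\mu\to x_0$ as $\mu\to\infty$. For $x\ge x_\mu$ all the numbers $\mu\gamma_j(x)$ lie in $[0,(1+\eta)^{-1}]$. On this interval $1-s\ge e^{-C_\eta s}$, so
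\[
W(x,\mu)\ge e^{-C_\eta\mu N(x)}\ge e^{-C_\eta\mu N(x_\mu)} .
\]
By Definition \ref{defT}, $M(x_\mu)\ge e^{-2(T_-+\eta)\nu(x_\mu)}$ for large $\mu$. Hence
\[
\|\phi(\cdot,\mu)\|_{L^2(J)}\ge M(x_\mu)^{1/2}e^{-C_\eta\mu N(x_\mu)}\ge e^{-[(T_-+\eta)(1+\eta)+C_\eta N(x_\mu)]\mu}.
\]
Since $N(x_\mu)\to0$ and $\eta$ is arbitrary, \eqref{lower} follows.

\emph{Second case: $I_-$ is limit circle.} Here $T_J=0$. All solutions belong to $L^2(J)$, so the resolvent is Hilbert--Schmidt. If $J=I_-$, define $\phi$ by $Y_\phi(x_0^-)=\xi_-$. If $J=I$, define it by $\phi(1)=0$, $(a\phi')(1)=1$ and the transmission condition.

Apply Lemma \ref{gron} to the system \eqref{LC} near $x_0$, where $q\,\tau\phi=zq^2Y_{\phi,1}$, and to the system for $(\phi,a\phi')$ away from $x_0$. We find that $\phi$ is a characteristic family and that
\[
e^{-C(1+\sqrt{|z|})}\le|\phi(0,z)|+|(a\phi')(0,z)|\le e^{C(1+\sqrt{|z|})}.
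\]
By the upper bound, $d$ has order at most $1/2$. Lemma \ref{green} and Hadamard's theorem then give $\sum1/\mu_k<\infty$ and the product formula. The lower bound and Lemma \ref{prufer} give $\|\phi(\cdot,\mu)\|_{L^2(J)}\ge e^{-C\sqrt\mu}$ for large $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spectral}]
Only \eqref{key} remains to be proved. The product formula gives
\[
\Pi_n=\frac{\mu_n|d'(\mu_n)|}{|d(0)|}\prod_{k\ne n}\Big(1+\frac{\mu_n}{\mu_k}\Big)^{-1}.
\]
By dominated convergence, $\mu^{-1}\sum_k\log(1+\mu/\mu_k)\to0$ as $\mu\to\infty$. So \eqref{norming} and \eqref{lower} yield
\[
\Pi_n\,|(ae_n')(0)|\ge e^{-(T_J+o(1))\mu_n},
\]
and Lemma \ref{prufer} gives \eqref{key} for large $n$. For the remaining $n$ the left-hand side of \eqref{key} is positive, because the zeros of $e_n$ in $I_-$ are isolated.
\end{proof}

\section{Observability results and application to null controllability}\label{sec4}

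Problem \eqref{linear} is null controllable if and only if its restriction to each component is. For a component $J$ put $\cO_J=\cO\cap((0,T)\times J)$. The last time at which the control acts on $J$ is
\[
t_J:=\inf\{t\ge0:\ |\cO\cap((t,T)\times J)|=0\}.
\]

\begin{Proposition}\label{obs}
If $t_J>T_J$, there is $C$ such that every solution $v(t)=e^{-(T-t)H_J}v_T$ of the adjoint problem, with $v_T\in L^2(J)$, satisfies
\begin{equation}\label{obsineq}
\|v(0)\|_{L^2(J)}\le C\int_{\cO_J}|v|\,dxdt .
\end{equation}
\end{Proposition}

Our main result is the following.

\begin{Theorem}\label{main}
Assume Hypothesis \ref{H}. Let $\cO\subset Q_T$ be measurable and let $J$ be a component.
\begin{enumerate}
\item[(a)] If $t_J>T_J$, then \eqref{linear} is null controllable on $J$, with controls satisfying $\|h\|_{L^\infty}\le C\|u_0\|_{L^2}$.
\item[(b)] If $\cO_J$ is at positive distance from the line $x=x_0$ and \eqref{linear} is null controllable on $J$, then $t_J>0$ and $t_J\ge T_J$.
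\item[(c)] If $\cO\supset(0,T)\times J'$, where $J'\subset J$ is an open interval with $x_0$ as an endpoint, then \eqref{linear} is null controllable on $J$, whatever the value of $T_J$.
\end{enumerate}
In particular, let $\cO=(0,T)\times\omega$ with $x_0\notin\overline\omega$. If $|\omega\cap J|=0$ for some component $J$, then \eqref{linear} is never null controllable. Otherwise it is null controllable for $T>\max\{T_-,T_+\}$, and it is not for $T<\max\{T_-,T_+\}$.
\end{Theorem}

\subsection{Proof of Proposition \ref{obs}}

We use the following theorem of Borwein and Erd\'elyi \cite{be}. \emph{Let $0=\alpha_0<\alpha_1<\dots$ with $\sum_{k\ge1}1/\alpha_k<\infty$, and let $\sigma>0$. There is $C$, depending only on $(\alpha_k)$ and $\sigma$, such that $\sup_{[0,\varrho]}|f|\le C\sup_A|f|$ for every finite linear combination $f$ of the powers $y^{\alpha_k}$ and every set $A\subset[\varrho,1]$ of measure at least $\sigma$.}

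\begin{Lemma}\label{muntz}
Let $(\mu_n)$ be as in Theorem \ref{spectral} and let $\sigma>0$. There is $C$ such that, for every measurable $E\subset(-T,0)$ with $|E|\ge\sigma$ and every finite sum $P(s)=\sum_kb_ke^{-\mu_ks}$,
\[
|b_n|\,\Pi_n\le C\sqrt{\mu_n}\int_E|P|\,ds\qquad\text{for all }n .
\]
\end{Lemma}

\begin{proof}
By Chebyshev's inequality, $|P|\le\frac2\sigma\int_E|P|$ on a subset of $E$ of measure at least $\sigma/2$. The map $y=e^{-(s+T)}$ sends this subset to a subset of $[e^{-T},1]$ of measure at least $e^{-T}\sigma/2$. It turns $e^{s/2}P(s)$ into a combination of the powers $y^{\mu_k-1/2}$. The theorem above gives $e^{s/2}|P(s)|\le C\int_E|P|$ for $s\ge0$, and so
\[
\|P\|_{L^2(0,\infty)}\le C\int_E|P| .
\]
By Cauchy's determinant formula, the distance in $L^2(0,\infty)$ from $e^{-\mu_ns}$ to the span of the other exponentials is $\Pi_n/\sqrt{2\mu_n}$. The claim follows.
\end{proof}

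\begin{proof}[Proof of Proposition \ref{obs}]
Choose $t_1\in(T_J,t_J)$ and $0<\ve<t_1-T_J$. After a reflection if necessary, $I_-\subset J$ and $\cO\cap((t_1,T)\times I_-)$ has positive measure. By Fubini's theorem there are $\sigma>0$ and $\omega\subset I_-$, with $|\omega|>0$, such that
\[
E_x=\{t\in(t_1,T):(t,x)\in\cO\}
\]
has measure at least $\sigma$ for all $x\in\omega$.

By density we may assume that $v_T$ is a finite combination of eigenfunctions, so that $v(t,x)=\sum_nb_ne_n(x)e^{-\mu_n(t_1-t)}$. For $x\in\omega$, Lemma \ref{muntz} with $s=t_1-t$ gives
\[
|b_n|\,|e_n(x)|\,\Pi_n\le C\sqrt{\mu_n}\int_{E_x}|v(t,x)|\,dt ,
\]
with $C$ independent of $x$. We integrate over $\omega$ and use \eqref{key}, obtaining
\[
\|v(0)\|_{L^2(J)}\le\sum_n|b_n|e^{-\mu_nt_1}\le C\Big(\sum_n\sqrt{\mu_n}\,e^{-(t_1-T_J-\ve)\mu_n}\Big)\int_{\cO_J}|v|\,dxdt .
\]
The last series converges because $\sum1/\mu_n<\infty$.
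\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfmain}

\begin{proof}[Proof of (a)]
By \eqref{obsineq}, the functional $v|_{\cO_J}\mapsto-\langle u_0,v(0)\rangle$ is well defined on a subspace of $L^1(\cO_J)$ and has norm at most $C\|u_0\|$. By the Hahn--Banach theorem it is represented by some $h$ with $\|h\|_{L^\infty}\le C\|u_0\|$. For this control,
\[
\langle u(T),v_T\rangle=\langle u_0,v(0)\rangle+\int_{\cO_J}hv=0\qquad\text{for all }v_T\in L^2(J).\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b)]
No control acts on $J$ after $t_J$, and $e^{-tH_J}$ is injective. So $u(T)=0$ implies $u(t_J)=0$. Hence $t_J>0$, and we may assume $T=t_J$. If $T_J=0$ there is nothing more to prove. So let $J=I_-$ be limit point, and let $\cO_J\subset(0,T)\times(0,x_1)$ with $x_1<x_0$. We use the notation of Lemma \ref{LP}, with norms and scalar products in $L^2(m\,dx)$.

We first claim that
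\begin{equation}\label{ultra}
|e^{-TL}f|\le C\|f\|\quad\text{on }(x_1,x_0),\qquad\text{for all }f\in L^2(m\,dx).
\end{equation}
By null controllability and the closed graph theorem, there is $g$, vanishing for $x>x_1$, such that $\int_0^T\|g\|^2dt\le C\|f\|^2$ and $e^{-TL}f=-y(T)$, where
\[
y_t+Ly=g,\qquad y(0)=0 .
\]
The usual energy estimate gives $y\in H^1(0,T;L^2(m\,dx))\cap C([0,T];\cQ)$ and $\fq(y(t))\le\int_0^T\|g\|^2dt$. By \eqref{point},
\[
k:=\sup_t|y(t,x_1)|\le C\|f\|.
\]
The function $\zeta=(y-k)_+\chi_{(x_1,x_0)}$ belongs to $\cQ$ for each $t$, and $\langle g,\zeta\rangle=0$. Testing the equation with $\zeta$ gives $\frac12\frac d{dt}\|\zeta\|^2+\fq(\zeta)=0$. As $\zeta(0)=0$, we get $y\le k$ on $(x_1,x_0)$. The same argument applies to $-y$, and \eqref{ultra} follows.

Next, $1\in L^2(m\,dx)$ and $L\ge1$. By Lemma \ref{LP} and \eqref{ultra}, for $x\in(x_1,x_0)$,
\[
\int_0^{x_0}S(\min\{x,s\})m(s)\,ds=\int_0^\infty(e^{-tL}1)(x)\,dt\le T+C\int_0^\infty\|e^{-tL}1\|\,dt\le C .
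\]
Letting $x\to x_0$ we obtain $N(0)<\infty$.

Finally, let $x\in(x_1,x_0)$, and let $w\in\cQ$ vanish on $[0,x]$ with $\|w\|=1$. Jensen's inequality for the spectral measure of $w$, together with \eqref{ultra}, gives
\[
e^{-T\fq(w)}\le\langle e^{-TL}w,w\rangle\le C\int_x^{x_0}|w|m\le CM(x)^{1/2}.
\]
The infimum of $\fq(w)$ over such $w$ is $\nu(x)$. Therefore
\[
\frac{\log(1/M(x))}{2\nu(x)}\le T+\frac{\log C}{\nu(x)},
\]
and $T_-\le T$ because $\nu(x)\to\infty$.
\end{proof}

\begin{proof}[Proof of (c)]
If $J=I$, part (a) applies. Let $J=I_-$ and $J'=(c_0,x_0)$, and fix $c_0<c_1<c_2<x_0$. The Dirichlet realization $\tilde H$ of $\tau$ on $(0,c_2)$ is regular. It satisfies Hypothesis \ref{H} on that interval, with any interior point as $x_0$, and it does not split. By (a), it is null controllable in time $T/2$ from $(c_0,c_1)$. Let $Kf$ be the control of minimal $L^2$ norm for the datum $f$, and let $Uf$ be the corresponding trajectory. Both depend linearly and continuously on $f$. We extend them by $0$ outside $[0,T/2]$.

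Choose a smooth function $\eta(t)$ equal to $1$ near $0$ and to $0$ for $t\ge T/3$. Put $y(t)=e^{-tH_J}u_0$ and $F=-\eta'y|_{(0,c_2)}$. Then $F\in C_c^\infty((0,T/2);L^2(0,c_2))$. Define
\[
w(t)=\int(UF(s))(t-s)\,ds,\qquad k(t)=\int(KF(s))(t-s)\,ds .
\]
By Duhamel's formula, $w_t+\tilde Hw=F+k$ and $w(0)=w(T)=0$. Being convolutions with $F$, the functions $w$ and $k$ are smooth in $t$ with values in $L^2$. Hence $w\in C^1([0,T];\Dom\tilde H)$.

By (F1), choose $g_1,g_2\in\cD$ vanishing near $x_0$, such that $(g_i,ag_i')$ equals $(1,0)$ and $(0,1)$, respectively, at $c_1$. Let
\[
\tilde w=w\ \text{ on }(0,c_1),\qquad\tilde w=w(t,c_1)g_1+(aw_x)(t,c_1)g_2\ \text{ on }(c_1,x_0).
\]
Then $\tilde w\in C^1([0,T];\Dom H_J)$. The function $u=\eta y+\tilde w$ satisfies $u(0)=u_0$ and $u(T)=0$. Moreover $h:=u_t+H_Ju$ belongs to $L^2((0,T)\times J)$, and on $(0,c_0)$ it equals $-F+F+k=0$.
\end{proof}

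The last statement of the theorem follows from (a) and (b), since $t_J=T$ when $|\omega\cap J|>0$, and $t_J=0$ otherwise.

\subsection{Computation of the critical times}

We now drop the normalization $H\ge1$. By Proposition \ref{crit}(i), any admissible $\kappa$ may be used.

\begin{Corollary}\label{V0}
Let $V=0$ and $\ell_-=\limsup_{x\to x_0^-}\delta(x)\log\frac1{\delta(x)}\int_0^x\frac{dy}a$. If $\delta/a\notin L^1(I_-)$, then $T_-=\infty$. Otherwise $\ell_-/2\le T_-\le2\ell_-$.
\end{Corollary}

\begin{proof}
If $1/a\in L^1(I_-)$, then $I_-$ is limit circle and $T_-=\ell_-=0$. Otherwise $p=1$ is principal, $M=\delta$, and Proposition \ref{crit}(ii) applies.
\end{proof}

This proves the criterion \eqref{intro}. If $\delta/a\in L^q$ with $q>1$, as in \cite{blr}, H\"older's inequality gives $\delta(x)\int_0^xdy/a\le C\delta(x)^{1-1/q}$, so $T_-=0$. If $a=\delta^2\log^\gamma(1/\delta)$ near $x_0$, then $T_\pm=0$ for $\gamma>1$ and $T_\pm=\infty$ for $\gamma\le1$.

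\begin{Example}\label{ex}
Let $V=0$, $\ve\in(0,1)$ and $s=\log(1/\delta)$. For $s\ge2/\ve$ put
\[
a=\frac{\delta^2}{\beta(s)},\qquad\beta(s)=\frac1{s^2}+\sum_{k\ge1}\frac{\alpha_k}{\cosh(\ve(s-2^k))},
\]
where $\alpha_k\ge0$ and $\sum\alpha_k<\infty$. Extend $a$ as a smooth positive function away from $x_0$. Since $|\beta'|\le\ve\beta$, near $x_0$ we have
\[
(2-\ve)a\le(x-x_0)a'\le(2+\ve)a .
\]
As $a\le\delta^2s^2$, it follows that $a\in C^1[0,1]$. Moreover $\delta/a\in L^1$, because $\beta$ is integrable, and
\[
\ell_\pm=\limsup_{s\to\infty}\ s\int_{2/\ve}^se^{\sigma-s}\beta(\sigma)\,d\sigma .
\]
Taking $s=2^k$ gives $\ell_\pm\ge C^{-1}\limsup_k2^k\alpha_k$.

If $\alpha_k=k^{-2}$, then $T_\pm=\infty$, although $\delta/a\in L^1$. If $\alpha_k=2^{-k}$, we split the sum according to whether $2^k\ge s/2$ and find $\beta(s)\le C/s$. Then $0<T_-=T_+<\infty$. Replacing $a$ by $\theta a$ divides $T_\pm$ by $\theta$, so every positive minimal time occurs.
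\end{Example}

The next result contains the coefficients of \cite{fm}. It involves no derivative of $a$ or $V$.

\begin{Corollary}\label{sub}
Let $K<2$ and $\Lambda>0$. Suppose that $a\ge C^{-1}\delta^K$ and $|V|\le C\delta^{K-2}$ on some interval $(c_0,x_0)$. Suppose also that
\begin{equation}\label{subcrit}
\int\big(a(u')^2-Vu^2\big)\ge\Lambda\int a(u')^2
\end{equation}
for all absolutely continuous $u$ with compact support in $(c_0,x_0)$ and $\sqrt a\,u'\in L^2$. Then $T_-=0$.
\end{Corollary}

\begin{proof}
By \eqref{subcrit}, no nontrivial solution of $\tau u=0$ has two zeros in $(c_0,x_0)$. So $\kappa=0$ is admissible, with some $c>c_0$. Let $c<x<x'<x_0$. Let $w$ be the continuous function which equals $S$ on $[c,x]$, is affine in $S$ on $[x,x']$, and vanishes elsewhere. For $u=pw$, the left-hand side of \eqref{subcrit} is
\[
\int\frac{(w')^2}r=S(x)+\frac{S(x)^2}{S(x')-S(x)},
\]
which tends to $S(x)$ as $x'\to x_0$. Since $m(x)S(x)^2=u(x)^2\le\int_c^xa^{-1}\int a(u')^2$, we get
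\[
m(x)S(x)\le\frac1\Lambda\int_c^x\frac{dy}a\le C\delta(x)^{-\beta}\qquad\text{for some }\beta<1 .
\]
For any solution of $\tau u=0$, the vector $Z=(u,\delta^{1-K}au')$ satisfies $|Z'|\le C|Z|/\delta$. Hence $mS^2=(pS)^2\le C\delta^{-B}$ for some $B$. So $mS^{1+\theta}=(mS)^{1-\theta}(mS^2)^\theta$ is integrable for small $\theta>0$, and Proposition \ref{crit}(iii) applies.
\end{proof}

\begin{Remark}
In the setting of \cite{fm}, let $H$ be associated with the closure of the form $\int(a(u')^2-\lambda u^2/b)$ on $\{u\in W^{1,1}_0:\sqrt a\,u',\ u/\sqrt b\in L^2\}$. Conditions \eqref{FM} give $a\ge C^{-1}\delta^{K_1}$ and $1/b\le C\delta^{K_1-2}$, and the restriction on $\lambda$ gives \eqref{subcrit}. So $T_\pm=0$, without the remaining conditions of \cite[Hypothesis 4.2]{fm}.

If $K_1,K_2<1$, the operator is regular and does not split, so any $\cO$ of positive measure is enough. In the other cases of \cite{fm}, $a$ or $b$ is Lipschitz, and $H$ splits. Indeed, if $b$ is Lipschitz, the functions in the above space vanish at $x_0$. If $a$ is Lipschitz and $1/b\in L^1$, then $1/a$ is not integrable on either side, so these functions can be cut off near $x_0$ with arbitrarily small error in the form norm. In both situations the control must act on each side. Thus the one-sided case of Theorem 4.1 in the July 2015 version of \cite{fm} has to be restricted to $K_1,K_2<1$. For pure powers and $V=0$ this obstruction is in \cite{cfm}.
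\end{Remark}

For powers we can also treat the critical constant and the range $K_1+K_2>2$.

\begin{Corollary}\label{powers}
Let $a=\delta^{K_1}$ and $V=\lambda\delta^{-K_2}$, with $K_1\ge0$ and $K_2>0$.
\begin{enumerate}
\item[(i)] If $K_1+K_2<2$, then $T_\pm=0$ for every $\lambda\in\R$.
\item[(ii)] If $K_1+K_2=2$ and $\lambda\le(1-K_1)^2/4$, then $T_\pm=0$.
\item[(iii)] If $K_1+K_2>2$ and $\lambda<0$, then $T_\pm=0$ when $K_1<K_2+2$, and $T_\pm=\infty$ otherwise.
\end{enumerate}
\end{Corollary}

\begin{proof}
(i) Take $K'\in(K_1,2-K_2)$ with $K'\ne1$. For $u$ supported in $(c_0,x_0)$, Hardy's inequality gives
\[
\int\delta^{-K_2}u^2\le\int\delta^{K'-2}u^2\le C\int\delta^{K'}(u')^2\le C\delta(c_0)^{K'-K_1}\int a(u')^2 .
\]
So Corollary \ref{sub} applies if $c_0$ is close to $x_0$.

(ii) The principal solution is $p=\delta^\beta$, with $2\beta=1-K_1+\sqrt{(1-K_1)^2-4\lambda}$. Near $x_0$ we have $mS\le C\delta^{1-K_1}\log(1/\delta)$, and $S$ grows at most like a power of $1/\delta$. Since $K_1<2$, Proposition \ref{crit}(iii) applies.

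(iii) Put $\gamma=(K_1+K_2-2)/2$ and $\xi=\sqrt{|\lambda|}\,\delta^{-\gamma}/\gamma$. The principal solution is $p=\delta^{(1-K_1)/2}\mathsf K(\xi)$, where $\mathsf K$ is the Macdonald function of order $|1-K_1|/(2\gamma)$. Thus $p\asymp\delta^{(K_2-K_1)/4}e^{-\xi}$ near $x_0$. L'H\^opital's rule gives $M\asymp\delta^{1+\gamma}m$ and $S\asymp\delta^{1+\gamma}r$. Therefore
\[
mS\asymp\delta^{(K_2-K_1)/2},\qquad MS\log(1/M)\asymp\delta^{1+(K_2-K_1)/2}.
\]
So $N(c)<\infty$ exactly when $K_1<K_2+2$, and in that case $\ell=0$.
\end{proof}

\begin{Remark}
With $K_1=0$, part (ii) extends the distributed control result of \cite{ll} to every self-adjoint transmission condition and to the critical constant $\lambda=1/4$. Part (iii) shows that a repulsive singularity can restore null controllability when $K_1\ge2$. For $K_1>2$, after a Liouville transformation, its threshold corresponds to the quadratic threshold for confining potentials studied in \cite{dm}.
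\end{Remark}

\end{document}
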